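\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\Err}{\mathcal{O}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf SUPERLUMINAL PARTICLES AND THE HORIZON PROBLEM:}
\vskip 3mm
\centerline{\bf A BOUND INDEPENDENT OF THE CRITICAL SPEEDS}
\vskip 1.5cm

The horizon problem is commonly described as a shortage of causal contact, which a fast enough signal should cure. Laboratory systems invite some caution. The electrons of a plasma are far faster than its ions, yet a long density wave travels at the ion-acoustic speed, which stays finite as the electron mass tends to zero. Gauss's law ties the fast current to the slow one. We show that the constraints of gravitation act in the same way on superluminal particles. Gonzalez-Mestres [1] proposed that the vacuum supports sectors of matter with critical speeds $c_i\gg c$, while the graviton keeps the speed $c$. He suggested that they could remove the horizon problem by spreading correlations quickly and by releasing their large rest energies. We test both mechanisms in linear perturbation theory, with gravity included, and find that they fail. The fractional change of a curvature perturbation of wave number $k$ is at most about $22\,(ck/aH)^2$, where $a$ is the scale factor and $H$ the Hubble rate. The bound is independent of the speeds, the number and the abundances of the sectors, of their collision rates, and of the duration of the superluminal era.

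\vskip 3mm
Later versions of the proposal, based on two metrics [2] or on superluminal dispersion [3], also argue from the size of the causal horizon, although contact need not produce homogeneity [4]. The usual conservation theorems for the curvature perturbation [5], including those in theories with a preferred frame [6], do not settle the matter. They are long-wavelength limits at fixed propagation speeds. Applied here they would discard terms of order $(c_ik/aH)^2$, which is precisely the quantity assumed to be huge. The closest work is that of Blas, Ivanov and Sibiryakov [7]. They found that cold dark matter with a modified critical speed drags the preferred frame, so that its Lorentz violation is screened at large distances. Related screening occurs for the cuscuton and in Lifshitz inflation [8]. The idea of screening is due to these authors. What we add is a quantitative theorem, uniform as $c_i\to\infty$, which also covers hot, streaming, mutually interacting and decaying sectors. Its proof borrows the strategy of the low Mach number limit [9], where one looks for an energy from whose derivative the large speed cancels.

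\vskip 3mm
Set $\hbar=c=1$. Sectors with different critical speeds single out a rest frame, and we use its time slices, with lapse $N$, shift $N^m$, spatial metric $g_{mn}$ and extrinsic curvature $K_{mn}$. Without a cosmological constant, the general two-derivative action for such a foliation in which gravitons have unit speed is [10]
\begin{equation}
I=\frac{M^2}{2}\int dt\,d^3x\,N\sqrt g\,\Big[K_{mn}K^{mn}-(1+\lambda)K^2+{}^{(3)}\!R+\alpha(\nabla\ln N)^2\Big].
\label{action}
\end{equation}
Its linear scalar perturbations are also those of Einstein-aether theory [6,7]. We allow $0\le\alpha,\lambda\le1$, which includes Einstein's action, and put
\[
\gamma=1+\tfrac32\lambda,\qquad \ell=\lambda/(2\gamma)\le\tfrac15,\qquad\hbox{so that}\quad 1/\gamma=1-3\ell .
\]
A particle of sector $i$ has energy $\omega=(c_i^2p^2+m^2c_i^4)^{1/2}$ and Hamiltonian $N\omega-N^mp_m$. Its inertial mass is $m$ and its gravitational mass is $mc_i^2$, so the equivalence principle fails, as anticipated in [1]. There are finitely many sectors, all with $c_i\ge1$. The ordinary one has $c_i=1$.

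The background is spatially flat, with density $\rho$, pressure $P$ and enthalpy $w=\rho+P$. A prime denotes $d/d\ln a$. With $h=-H'/H$ and $\ep=k/(aH)$,
\begin{equation}
\rho=3\gamma M^2H^2,\quad w=2\gamma hM^2H^2,\quad \ep'=(h-1)\ep,\quad h'=h\Big(2h-3+\frac{P'}{w}\Big).
\label{bg}
\end{equation}
For a scalar mode with wave vector along the unit vector $\hat k$, write
\[
N=1+A,\qquad g_{mn}=a^2(1+2\psi)\delta_{mn},
\]
\[
K^m{}_n=H\big[(1+\tfrac13\kappa)\delta^m_n+\sigma(\hat k^m\hat k_n-\tfrac13\delta^m_n)\big].
\]
Let the total momentum density be $(w/H)\nabla u$, the total energy current $(w/H)\nabla j$, and the perturbed stress along $\hat k$ be $\delta P+w\Pi$. The energy current of a sector is $c_i^2$ times its momentum density, so in general $j\ne u$. The definition of $K_{mn}$, the Hamiltonian and momentum constraints, and the trace-free evolution equation give
\begin{gather}
\psi'=A+\tfrac13(\kappa-\sigma),\label{psi}\\
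\delta\rho=M^2H^2\big[2\gamma\kappa+\ep^2(2\psi+\alpha A)\big],\label{ham}\\
\kappa=3hu+\sigma/\gamma,\label{mom}\\
\sigma'+(3-h)\sigma=-\ep^2(A+\psi)+3\gamma h\Pi .\label{shear}
\end{gather}
The balance laws for the momentum and energy of matter are
\begin{gather}
u'=-hu-A-Y,\qquad Y\equiv(\delta P+P'u)/w+\Pi,\label{euler}\\
\delta\rho'+3(\delta\rho+\delta P)+w(\kappa+3A)=\ep^2wj .\label{energy}
\end{gather}
Differentiating (\ref{mom}) and using (\ref{bg}), (\ref{shear}) and (\ref{euler}), we obtain the remaining field equation,
\[
\gamma[\kappa'+(3-h)\kappa]=-\ep^2(A+\psi)-3\gamma h(A+\delta P/w).
\]
Insert this and (\ref{ham}) in (\ref{energy}). Every term without a factor $\ep^2$ cancels, leaving $2\gamma hj=2(\psi'-A)+\alpha(A'+A)$. By (\ref{psi}) and (\ref{mom}), this is
\begin{equation}
2\gamma h\,(j-u)=\alpha(A'+A)-\lambda\kappa .
\label{flux}
\end{equation}
Equation (\ref{flux}) plays the part of Gauss's law. It equates the excess current carried by the fast particles to a metric quantity in which no $c_i$ appears.

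The comoving curvature perturbation is $R=\psi+u$, and the comoving shear is $S=\sigma-\ep^2u$. Both are independent of the slicing. From (\ref{psi}) and (\ref{mom})--(\ref{euler}),
\begin{equation}
R'=-Y-\ell(S+\ep^2u),\qquad S'=(h-3)S-\ep^2(R-Y)+3\gamma h\Pi .
\label{RS}
\end{equation}
The difficulty is to show that $R'$ stays of order $\ep^2R$ for arbitrarily many e-folds, although the matter equations contain the unbounded coefficients $c_i\ep$.

\vskip 3mm
We consider three regimes of a Big Bang with superluminal sectors.

\medskip
a) {\it Ultra-relativistic sectors with collisions.} Here $\omega=c_ip$ and $h=2$. The background distributions $f_i$ are decreasing functions of $a\omega$ on which the collision term vanishes, as when coupled sectors share a temperature. Write $\delta f_i=-\omega(\partial f_i/\partial\omega)\Theta$ and $\mu=\hat k\cdot\hat p$, and define
\[
\langle\Theta\rangle=\frac1{3w}\sum_i\int\frac{d^3p}{(2\pi)^3}\,\omega^2\Big(-\frac{\partial f_i}{\partial\omega}\Big)\Theta ,
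\]
where the sum includes species and spins. This is an isotropic probability average, constant in time in terms of comoving momenta. The moments are
\begin{gather*}
\delta\rho=3\,\delta P=3w\langle\Theta\rangle,\qquad \Pi=\langle(3\mu^2-1)\Theta\rangle,\\
{\rm i}\ep u=3\langle\mu\Theta/c_i\rangle,\qquad {\rm i}\ep j=3\langle c_i\mu\Theta\rangle ,
\end{gather*}
and the Boltzmann equation reads
\begin{equation}
\Theta'+{\rm i}\ep c_i\mu(\Theta+A)+\Gamma\Theta=-A-\tfrac13\kappa-\sigma(\mu^2-\tfrac13).
\label{boltz}
\end{equation}
The collision operator $\Gamma$ is bounded, of any size, and may depend on time. We ask only that it preserve equilibrium, conserve total energy and momentum, and obey the $H$-theorem:
\[
\Gamma1=0,\qquad\langle\Gamma\Theta\rangle=\langle(\mu/c_i)\Gamma\Theta\rangle=0,\qquad\re\langle\bar\Theta\,\Gamma\Theta\rangle\ge0 .
\]
This allows free streaming, as well as scattering, annihilation and Cherenkov emission between sectors, with their inverse processes.

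\medskip
b) {\it Massive sectors.} Each sector is a separately conserved barotropic perfect fluid with $0\le P_i\le\rho_i$. Its stiffness $s_i=dP_i/d\rho_i$ obeys
\begin{equation}
0\le s_i\le1,\qquad s_i'\le(2h-2-3s_i)\,s_i .
\label{stiff}
\end{equation}
Since $h\ge3/2$, this holds whenever $s_i\le1/3$ and $s_i$ does not increase, as for a gas which softens on becoming non-relativistic. The $c_i$ may be constant or may decrease with time. With $w_i=\rho_i+P_i$,
\begin{equation}
\begin{split}
&\delta\rho_i'+3(1+s_i)\delta\rho_i+w_i(\kappa+3A)=\ep^2c_i^2w_iu_i,\\
&u_i'=-hu_i-A-s_i(\delta\rho_i/w_i-3u_i),
\end{split}
\label{fluids}
\end{equation}
while $wu=\sum w_iu_i$, $wj=\sum c_i^2w_iu_i$ and $\Pi=0$.

\medskip
c) {\it Release of rest energy.} A pressureless sector of constant speed $c_1$ decays or annihilates into a perfect fluid of ordinary radiation. It transfers energy at a rate $Q(\rho_1)\ge0$ per unit volume, so $\rho_1'=-3\rho_1-Q/H$. With $\eta=H^{-1}dQ/d\rho_1$,
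\begin{equation}
\delta\rho_1'=-(3+\eta)\delta\rho_1-\rho_1\kappa+\rho_1'A+\ep^2c_1^2\rho_1u_1,\qquad u_1'=-hu_1-A .
\label{cold}
\end{equation}
Here $\Pi=0$ and $w(j-u)=(c_1^2-1)\rho_1u_1$, and the radiation is governed by (\ref{euler}) and (\ref{energy}). We assume
\[
Q\le9H\rho,\qquad 0\le\eta\le1/\ep .
\]
For decay ($Q\propto\rho_1$) and annihilation ($Q\propto\rho_1^2$), the first condition persists if it holds initially, because the logarithmic derivative of $Q/H\rho$ is at most $3-Q/H\rho$. The second lets us follow a decay for a number of lifetimes of order $1/\ep$.

\vskip 3mm
Call initial data at $a=a_o$ a {\it pure curvature perturbation} if $A=\sigma=0$, every sector is at rest, and $\delta\rho_i/w_i$ is the same for all sectors. In case a), we mean that $\Theta$ is a constant. The constraints then give $\kappa=0$ and $\delta\rho_i/w_i=\ep_o^2R_o/(\gamma h)$, with $R_o=\psi(a_o)$ arbitrary. For $\alpha>0$ such data always have a unique evolution. Indeed (\ref{ham}) and (\ref{mom}) determine $A$ and $\kappa$, and what remains is a linear differential equation with locally bounded coefficients, in a Hilbert space in case a).

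\medskip\noindent
{\bf Theorem.} {\it In each of the regimes a), b) and c), a solution starting from a pure curvature perturbation satisfies
\begin{equation}
|R-R_o|\le(22+C\ep)\,\ep^2\,|R_o|
\label{main}
\end{equation}
for as long as $\ep\le1$. Here $C$ is a numerical constant, independent of $\alpha$, $\lambda$, $a_o$, the $c_i$ and all other properties of the sectors.}

\vskip 3mm
We first treat the gravitational part of the proof, which is common to the three regimes. In all of them
\[
\tfrac32\le h\le3,\qquad |h'|\le3h .
\]
In b) the second bound follows from $h'/h=3(P/\rho-\sum w_is_i/w)$. In c), with $\Omega=\rho_1/\rho$, it follows from $h=2-\Omega/2$ and $2h'=Q/H\rho-\Omega(1-\Omega)$. Let $\nu=1$ in case a) and $\nu=0$ otherwise, and define
\[
B=A+\nu u,\quad \chi=3\gamma h+\ep^2,\quad v=u+\frac S\chi,\quad \beta=\frac{\ell\ep^2\chi}{\gamma},\quad \xi=2h-\frac94 .
\]
By (\ref{mom}), $\kappa=\chi v/\gamma$. Given a quadratic form $E\ge0$, to be chosen for each regime, put
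\[
F_1=\frac{\alpha\ep^2}{4\gamma}|B|^2,\qquad F_2=\frac\beta2|v|^2,\qquad D^2=E+F_1+F_2 .
\]
From now on $\ep\le1$, the numerical constant $C$ may change from line to line, and $\Err$ denotes any term of modulus at most $C\ep D(D+\ep^2|R|)$. Since $\sqrt\beta\le C\ep$, whenever $|S|\le4D$ we have
\begin{equation}
\alpha\ep^2|B|+\beta|v|+\ell\ep^2|\kappa|+\ell\ep^2|u|\le C\ep D .
\label{small}
\end{equation}

\medskip\noindent
{\bf Lemma.} {\it Suppose that
\begin{gather}
|S|\le4D,\qquad|\Pi|\le D,\qquad|Y|+\tfrac15|S|\le3D+\ep^2|R|,\label{H1}\\
E'\le2\xi E-h\ep^2\,\re[\bar B(j-u)]+3\ep^2D|R|+\Err .\label{H2}
\end{gather}
Then, for any initial data,}
\begin{equation}
|R-R_o|\le(1+C\ep)\,\ep^2\big(19|R_o|+3D_o/\ep_o^2\big).
\label{general}
\end{equation}

\noindent
{\it Proof.} By (\ref{flux}),
\[
-h\ep^2\,\re[\bar B(j-u)]=-\frac{\alpha\ep^2}{2\gamma}\re[\bar B(A'+A)]+\beta\,\re(\bar Bv).
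\]
Equation (\ref{euler}) reads $u'=-(h-\nu)u-B-Y$. As $h=2$ when $\nu=1$, it gives $A'+A=B'+(1+\nu)B+\nu Y$. The first term on the right is therefore
\[
-F_1'+2(h-2-\nu)F_1+\Err .
\]
The same equation gives
\[
B=-v'-(h-\nu)v+r,\qquad r=(S/\chi)'+(h-\nu)S/\chi-Y,
\]
and $|r|\le C(D+\ep^2|R|)$ by (\ref{RS}) and (\ref{H1}). Since $\beta'=(2h-2+\chi'/\chi)\beta$, the second term is
\[
-F_2'+(2\nu-2+\chi'/\chi)F_2+\Err .
\]
Now $h-2-\nu\le\xi$. Also $2\nu-2+\chi'/\chi\le1+C\ep^2$ for both values of $\nu$, while $2\xi\ge3/2$. Hence (\ref{H2}) becomes
\[
(D^2)'\le2\xi D^2+3\ep^2D|R|+\Err .
\]
The rate $\xi$ is smaller by $1/4$ than the growth rate $2h-2$ of $\ep^2$. Thus $\hat D=D/\ep^2$ obeys, almost everywhere,
\[
\hat D'\le(-\tfrac14+C\ep)\hat D+(\tfrac32+C\ep)|R| .
\]
Because $\ep'\ge\ep/2$, we have $\int\ep\,d\ln a\le2\ep$ and $\int\ep^2d\ln a\le\ep^2$, however early the integration starts. Let $R_*$ be the maximum of $|R|$ since $a_o$. Integration gives $\hat D\le(1+C\ep)(\hat D_o+6R_*)$. Then (\ref{RS}), (\ref{small}) and (\ref{H1}) give
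\[
|R'|\le(3+C\ep)D+\ep^2|R|\le(1+C\ep)\,\ep^2(3\hat D_o+19R_*).
\]
By Gronwall's inequality, $3\hat D_o+19R_*$ exceeds its initial value by a factor of at most $\exp(C\ep^2)$. One more integration yields (\ref{general}) and proves the lemma.

\vskip 3mm
We now construct $E$ in regime a). Put $X=\Theta-u$ and $X_0=\langle X\rangle$, so that $Y=X_0+\Pi$. Using (\ref{mom}) and (\ref{euler}), equation (\ref{boltz}) becomes
\begin{equation}
X'+{\rm i}\ep c_i\mu(X+B)+\Gamma X=Y-\frac{\sigma}{3\gamma}-\sigma(\mu^2-\tfrac13).
\label{X}
\end{equation}
Choose
\[
E=3\langle|X|^2\rangle-\ep^2|u|^2+\frac{|S|^2}{6\gamma}.
\]
The functions $1$, $\mu/c_i$ and $3\mu^2-1$ are orthogonal. Their squared norms are $1$, $\langle c_i^{-2}\rangle/3\le1/3$ and $4/5$. Bessel's inequality gives
\[
\langle|X|^2\rangle\ge|X_0|^2+\tfrac13\ep^2|u|^2+\tfrac54|\Pi|^2,
\]
and therefore
\begin{equation}
E\ge3|X_0|^2+\tfrac{15}4|\Pi|^2+\frac{|S|^2}{6\gamma}.
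\label{pos}
\end{equation}
It is the condition $c_i\ge1$ which makes $E$ non-negative. Since $\gamma\le5/2$, (\ref{pos}) implies (\ref{H1}).

Multiply (\ref{X}) by $6\bar X$, average, and take the real part. The streaming term ${\rm i}\ep c_i\mu X$ drops out, and the collision term has a favourable sign. The remaining term containing $c_i$ produces the total current $j$. Together with (\ref{euler}) and (\ref{RS}), we find
\begin{align*}
3\langle|X|^2\rangle'&\le-2\ep^2\re(\bar Bj)+6\,\re\Big[\bar X_0\Big(Y-\frac\sigma{3\gamma}\Big)\Big]-2\,\re(\bar\Pi\sigma),\\
-(\ep^2|u|^2)'&=2\ep^2\re[\bar u(B+Y)],\\
\frac{(|S|^2)'}{6\gamma}&=-\frac{|S|^2}{3\gamma}+2\,\re(\bar\Pi S)-\frac{\ep^2}{3\gamma}\re[\bar S(R-Y)] .
\end{align*}
Add these, using $\sigma=S+\ep^2u$. The terms in $\bar u\Pi$ cancel, and so do those in $\bar\Pi S$. The terms in $\bar uX_0$ leave $6\ell\ep^2\re(\bar uX_0)$, which is $\Err$ by (\ref{small}). Thus
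\[
E'\le-2\ep^2\re[\bar B(j-u)]+6|X_0|^2+6|X_0||\Pi|+\frac2\gamma|X_0||S|-\frac{|S|^2}{3\gamma}+\ep^2D|R|+\Err .
\]
We have $6|X_0||\Pi|\le|X_0|^2+9|\Pi|^2$ and $(2/\gamma)|X_0||S|\le2|X_0|^2+|S|^2/(2\gamma)$. By (\ref{pos}), the four middle terms add up to at most $3E$. Since $2\xi=7/2$, this proves (\ref{H2}).

\vskip 3mm
In regime b) we measure the density of each sector on its own comoving slices. Put
\[
d_i=\frac{\delta\rho_i}{3w_i}-u_i,\qquad z_i=u_i-u,\qquad W_i=\frac{3w_i}{2\rho}.
\]
Then $\sum W_i=h$, $\sum W_iz_i=0$ and $W_i'=(2h-3-3s_i)W_i$. Also
\[
hY=3\sum W_is_i(d_i+z_i),\qquad h(j-u)=\sum W_i(c_i^2-1)u_i .
\]
Equations (\ref{fluids}), (\ref{mom}) and (\ref{euler}) give
\begin{align*}
d_i'&=3s_id_i+hz_i+\tfrac13\ep^2(c_i^2-1)u_i-\frac S{3\gamma}+\ep^2(\tfrac13z_i+\ell u),\\
z_i'&=-hz_i-3s_id_i+Y,\\
u_i'&=-hu_i-3s_id_i-A .
\end{align*}
Choose $E=E_d+E_z+E_u+|S|^2$, where
\[
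E_d=\frac92\sum W_is_i|d_i|^2,\quad E_z=\frac{3h}2\sum W_i|z_i|^2,\quad E_u=\frac{\ep^2}2\sum W_i(c_i^2-1)|u_i|^2 .
\]
By the Cauchy--Schwarz inequality, $|Y|\le(2E_d/h)^{1/2}+(6E_z/h^2)^{1/2}\le2D$, so (\ref{H1}) holds.

In $E'$ the large terms $\pm3\ep^2W_is_i(c_i^2-1)\re(\bar d_iu_i)$ cancel, and so do the terms $\pm9hW_is_i\re(\bar d_iz_i)$. The term containing $Y$ in $E_z'$ vanishes because $\sum W_iz_i=0$. Apart from couplings, the $i$-th terms of $E_d$, $E_z$ and $E_u$ grow at rates at most
\[
2h-3+3s_i+s_i'/s_i,\qquad h'/h-3-3s_i,\qquad 2h-5-3s_i .
\]
By (\ref{stiff}) the first rate is at most $4h-5$, and the second is not positive. Hence
\begin{align*}
E'\le{}&(4h-5)E_d+(2h-5)E_u+2(h-3)|S|^2+3\sum W_is_i|d_i||S|\\
&-h\ep^2\re[\bar A(j-u)]+2\ep^2|S||R|+\Err .
\end{align*}
The sum is at most $\frac12E_d+h|S|^2$. Since $2\xi=4h-9/2$, this proves (\ref{H2}).

\vskip 3mm
In regime c) put $z=u_1-u$ and $x=(\delta\rho_1+\rho_1'u_1)/\rho$. The background obeys $\rho_1''=-(3+\eta)\rho_1'+h(\rho_1'+3\rho_1)$. With (\ref{cold}) and (\ref{mom}), this gives
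\[
x'=(2h-3-\eta)x+\Omega\Big[(3h+\ep^2)z-\frac S\gamma+3\ell\ep^2u\Big]+\ep^2(c_1^2-1)\Omega u_1 .
\]
By (\ref{flux}), the last term equals $\ep^2[\alpha(A'+A)-\lambda\kappa]/(3\gamma)$. We remove $A'$ by setting $e=\alpha\ep^2A/(3\gamma)$ and $y=x-e$. Since $2h-3=1-\Omega$,
\[
y'=(1-\Omega)y-\eta(y+e)+\Omega(3h+\ep^2)z-\frac{\Omega S}\gamma+\ell\ep^2(3\Omega u-\tfrac23\kappa).
\]
The pressure is $P=(\rho-\rho_1)/3$, so (\ref{ham}), (\ref{mom}) and (\ref{euler}) give
\[
z'=-hz+Y,\qquad 2hY=\frac{2(S+\ep^2R)}{3\gamma}-y-bz,\qquad b\equiv-\frac{\rho_1'}\rho\in[0,12].
\]
Choose $E=E_y+E_u$, where now
\[
E_y=\tfrac12|y|^2+\tfrac92|z|^2+|S|^2,\qquad E_u=\tfrac34\ep^2(c_1^2-1)\Omega|u_1|^2 .
\]
Then $|y|\le\sqrt2D$, $|z|\le\sqrt2D/3$ and $|S|\le D$. These give $|Y|\le2.6\,D+\ep^2|R|$, and hence (\ref{H1}). Since $\Omega'\le\Omega$,
\[
E_u'\le-h\ep^2\re[\bar A(j-u)].
\]
The term containing $\eta$ in $E_y'$ satisfies
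\[
-\eta\,\re[\bar y(y+e)]\le\eta|e|^2/4\le\eta\ep^2F_1\le\ep D^2,
\]
and the term containing $b$ is not positive. The coefficient of $\re(\bar yz)$ is $3h\Omega-9/(2h)$, whose modulus is at most $3$. Therefore
\begin{align*}
E_y'\le{}&(1-\Omega)|y|^2-9h|z|^2+2(h-3)|S|^2+3|y||z|+|y||S|+2|z||S|\\
&+2\ep^2(|z|+|S|)|R|+\Err .
\end{align*}
The three mixed terms on the first line add up to at most $\frac12|y|^2+10|z|^2+2|S|^2$. Using $3/2\le h\le2$, we obtain
\[
E_y'\le(\tfrac32-\Omega)|y|^2+3\ep^2D|R|+\Err .
\]
Since $\xi=7/4-\Omega$, this proves (\ref{H2}).

\vskip 3mm
The estimate (\ref{general}) thus holds for every solution in the three regimes. For a pure curvature perturbation, $F_1=F_2=0$ initially. The initial value of $E$ is at most $\frac1{12}$, $\frac13$ and $\frac29$ times $\ep_o^4|R_o|^2$ in a), b) and c) respectively. Hence $D_o\le\ep_o^2|R_o|$, and (\ref{general}) gives (\ref{main}). The theorem is proved.

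The argument also applies to the superluminal gas of [3], with $\omega\propto p^n$, whose causal horizon diverges for $n\ge3$. In local equilibrium this is a single fluid with $s=n/3$. The ratio $c_1^2$ of its energy current to its momentum density decreases as it cools. As long as $c_1\ge1$, it falls under b) if $n\le3$. For larger $n$, replace $|S|^2$ by $(1+s)|S|^2$ in $E$. This absorbs the term $hs|S|^2$, which takes the place of $h|S|^2$. Since $h$ is constant, the proof of the lemma goes through with constants depending only on $n$, and $|R-R_o|\le C_n\ep^2|R_o|$.

\vskip 3mm
An exact solution shows that the order $\ep^2$ is optimal. Take $\alpha=\lambda=0$, $h=2$ and $\Pi=0$. Let the pressure perturbation on comoving slices be a constant $c_s^2$ times the density perturbation. Then (\ref{ham}) gives $Y=c_s^2(S+\ep^2R)/2$, and (\ref{RS}) reduces to
\begin{equation}
R''+R'+c_s^2\ep^2R=0,\qquad R\propto\frac{\sin(c_s\ep)}{c_s\ep}.
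\label{exact}
\end{equation}
A fluid of massless particles has $P=\rho/3$ whatever their speed $c_1$, so $c_s^2=1/3$. The speed enters only (\ref{flux}), which becomes $(c_1^2-1)u=0$ and fixes the preferred frame. The sound speed, which would be $c_1/\sqrt3$ in a rigid frame, is reduced to $1/\sqrt3$, and $R$ decreases by the fraction $\ep^2/18+O(\ep^4)$.

The same formula shows why models with a large sound speed [11], one of the alternatives to inflation allowed by [12], escape the theorem. They postulate $\delta P\gg\delta\rho$. A large $c_i$ does not provide this, because a particle contributes $p\,(\partial\omega/\partial p)/3\le\omega/3$ to the pressure, whatever its critical speed.

\vskip 3mm
We can now return to the horizon problem. On large angular scales the microwave background has $\delta T/T\simeq-R/5$ [13]. A dynamical explanation of its uniformity must therefore make $R$ small, and in particular must damp a small initial $R$. For the scale of the present Hubble radius, $\ep$ is below $10^{-7}$ before nucleosynthesis in a decelerating Universe. The leading term of (\ref{main}) is then below $10^{-12}|R_o|$. This holds even if the superluminal particles dominate the energy density and cross the observable Universe many times per Hubble time, and it holds while their rest energy turns into ordinary radiation. By linearity, any two solutions which differ initially by a pure curvature perturbation keep that difference. So $R$ ends up small only if it was small to begin with, or was tuned against the other initial data.

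The result has definite limits. It concerns linear scalar perturbations, and it treats the three regimes separately, without the phase transitions of the vacuum envisaged in [1]. It assumes the action (\ref{action}) and the particle Hamiltonian stated above. It does not cover superluminal gravitons or the additional fields which drive the varying speeds in [2], and it says nothing about monopoles. Within these limits, superluminal particles can enlarge the causal horizon without bound, while the scale on which curvature can be smoothed remains the ordinary Hubble radius.

\vskip 5mm
{\bf References}
\vskip 4mm
\noindent
[1] L. Gonzalez-Mestres, ``Cosmological implications of a possible class of particles able to travel faster than light (abridged version)'', arXiv, August 1995; full version astro-ph/9601090. See also astro-ph/9505117 and physics/9704017.

\noindent
[2] M.A. Clayton and J.W. Moffat, Phys. Lett. B 460 (1999) 263; B.A. Bassett, S. Liberati, C. Molina-Par\'{\i}s and M. Visser, ``Geometrodynamics of variable-speed-of-light cosmologies'', astro-ph/0001441.

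\noindent
[3] T. Jacobson and D. Mattingly, ``Generally covariant model of a scalar field with high frequency dispersion and the cosmological horizon problem'', hep-th/0009052.

\noindent
[4] A. Albrecht and J. Magueijo, ``A time varying speed of light as a solution to cosmological puzzles'', astro-ph/9811018.

\noindent
[5] D. Wands, K.A. Malik, D.H. Lyth and A.R. Liddle, Phys. Rev. D 62 (2000) 043527; S. Weinberg, Phys. Rev. D 67 (2003) 123504.

\noindent
[6] C. Armendariz-Picon, N. Fari\~na Sierra and J. Garriga, ``Primordial perturbations in Einstein-aether and BPSH theories'', arXiv:1003.1283; T. Kobayashi, Y. Urakawa and M. Yamaguchi, arXiv:1002.3101.

\noindent
[7] D. Blas, M.M. Ivanov and S. Sibiryakov, ``Testing Lorentz invariance of dark matter'', arXiv:1209.0464; B. Audren, D. Blas, M.M. Ivanov, J. Lesgourgues and S. Sibiryakov, arXiv:1410.6514.

\noindent
[8] N. Afshordi, D.J.H. Chung, M. Doran and G. Geshnizjani, ``Cuscuton cosmology: dark energy meets modified gravity'', astro-ph/0702002; S. Arai, S. Sibiryakov and Y. Urakawa, ``Inflationary perturbations with Lifshitz scaling'', arXiv:1803.01352.

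\noindent
[9] S. Klainerman and A. Majda, Comm. Pure Appl. Math. 34 (1981) 481.

\noindent
[10] P. Ho\v{r}ava, Phys. Rev. D 79 (2009) 084008; D. Blas, O. Pujol\`as and S. Sibiryakov, Phys. Rev. Lett. 104 (2010) 181302.

\noindent
[11] J. Magueijo, ``Bimetric varying speed of light theories and primordial fluctuations'', arXiv:0807.1689; D. Bessada, W.H. Kinney, D. Stojkovic and J. Wang, ``Tachyacoustic cosmology: an alternative to inflation'', arXiv:0908.3898.

\noindent
[12] G. Geshnizjani, W.H. Kinney and A. Moradinezhad Dizgah, ``General conditions for scale-invariant perturbations in an expanding universe'', arXiv:1107.1241.

\noindent
[13] R.K. Sachs and A.M. Wolfe, Astrophys. J. 147 (1967) 73.

\end{document}
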